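# Sharp L² bounds for the Dirichlet-to-Dirichlet map of overlapping balls in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho Corso, Hassan, Jha and Stamm estimated the norm, spectrum and numerical radius of the harmonic Dirichlet-to-Dirichlet map of two overlapping discs. They left open the extensions to three dimensions and to more than two subdomains. We prove such estimates in every dimension, and replace their norm bound √2 by the optimal constant 1.1202…. We find the norms and the numerical radius exactly for all pairs of balls in dimension d ≥ 4, and for a range including all equal balls in dimensions 2 and 3. As a consequence, the discrete ddCOSMO method converges for any two overlapping balls and, at large enough degree, for every generic finite union of discs.

## 1. Results

Let $\Omega_1,\Omega_2\subset\mathbb R^d$, $d\ge2$, be open balls whose boundaries cross. For $\{i,j\}=\{1,2\}$, the set $\Gamma_j=\partial\Omega_j\cap\Omega_i$ is a cap of half-aperture $\beta_j$. Put
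$$\theta=\pi-\beta_1-\beta_2\in(0,\pi),\qquad s=\sin(\theta/2),\qquad c=\cos(\theta/2).$$
The map $\gamma_j:L^2(\partial\Omega_i)\to L^2(\partial\Omega_j)$ takes the Poisson integral in $\Omega_i$, restricts it to $\Gamma_j$, and extends by zero. Let $I_j$ and $E_j$ be its restrictions to $L^2(\Gamma_i)$ and $L^2(\partial\Omega_i\setminus\Gamma_i)$. The Schwarz operator is $B(u_1,u_2)=(\gamma_1u_2,\gamma_2u_1)$. We write $\operatorname{sr}$ and $\operatorname{nr}$ for the spectral and numerical radii.

### Previous results

For $d=2$, the main theorem of [1] and its refinements there give:

- $1\le\|\gamma_j\|\le\sqrt2$, with $\|\gamma_j\|=1$ if $\beta_j\le\pi/2$ and $\|\gamma_j\|>1$ in some cases;
- the spectrum of $\gamma_1\gamma_2$, whose radius is $s^2$;
- the bounds $s$ for $I_j$ and $c$ for $E_j$, up to rank-one corrections;
- $(1+s)/2\le\operatorname{nr}(B)\le f(\theta)<1$, for an explicit $f$ that equals the lower bound only for large $\theta$.

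Reusken [2] later proved that the Poisson kernel truncated at degree $L$ is nonnegative outside a boundary layer of width $O(\log L/L)$. He deduced partial maximum-norm convergence results for two discs. Ghosh [3] develops that approach for two balls in $\mathbb R^3$. The many-subdomain analyses [5, 6, 7] assume exact local solves and work in $L^\infty$ or $H^1$. I know of no earlier version of the theorem of [1] for $d\ge3$, and of no convergence proof for the truncated method with more than two subdomains.

### Two balls

Let $\lambda=1.2550\ldots$ be the root of
$$\lambda\log\frac{\lambda}{\lambda-1}=2 .$$
The left side is decreasing and exceeds 2 at $1.253$, so $\lambda>1.253$. Put
$$\delta_j=\Big(1-\frac d2-\cos\beta_j\Big)_+,\qquad\delta=\max(\delta_1,\delta_2).$$
Thus $\delta_j=0$ for $\beta_j\le\pi/2$ if $d=2$, for $\beta_j\le2\pi/3$ if $d=3$, and always if $d\ge4$. At most one $\delta_j$ is nonzero, and $\delta=0$ for equal radii.

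**Theorem 1.** *Let $d\ge2$.*

*(i) We have $1\le\|\gamma_j\|<\sqrt\lambda=1.1202\ldots$, and $\|\gamma_j\|=1$ if $\delta_j=0$. For $d=2$,*
$$\|\gamma_j\|^2\le1+(\lambda-1)\frac{\theta}{\pi-\beta_j},$$
*and the supremum of $\|\gamma_j\|$ over all pairs of discs equals $\sqrt\lambda$.*

*(ii) The spectrum of $\gamma_i\gamma_j$ is*
$$\{0\}\cup\Big\{\Big(\frac{\sin\theta z}{\sin\pi z}\Big)^2:\ |\operatorname{Re}z|\le\tfrac12\Big\}.$$
*The values with $|\operatorname{Re}z|<\frac12$ are eigenvalues, and $\operatorname{sr}(\gamma_i\gamma_j)=s^2$.*

*(iii) We have $s^2\le\|I_j\|^2\le s^2+sc\,\delta_j$ and $c^2\le\|E_j\|^2\le c^2(1+\delta_j)$.*

*(iv) We have*
$$\frac{1+s}2\le\operatorname{nr}(B)\le\frac{1+s}2+\frac{\delta}{\sqrt8}<1 .$$

*(v) The threshold $d=4$ is sharp. For $d=2$ and $d=3$ there are pairs with $\|E_2\|>1$ and $\operatorname{nr}(B)>(1+s)/2$.*

All parts are new for $d\ge3$. For $d=2$, the main new statements are the optimal constant, the identity $\|I_j\|=s$ for all $\beta_j\le\pi/2$, and the identity $\operatorname{nr}(B)=(1+s)/2$ at every angle when $\delta=0$. For $d=2$ and $\delta>0$, the bounds in (iii) and (iv) complement those of [1] and are not always smaller.

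The constant 1 is stated for full circles in [9, §3], which would be at odds with (i) in the tangent limit. That proof discards the arclength integral of a holomorphic function over a circle. This integral is proportional to the value at the centre and need not vanish.

### Many balls

Let $\Omega_1,\dots,\Omega_N$ be distinct balls with no two boundaries tangent. Let $m(x)$ be the number of open balls containing $x$, and $\nu(x)$ the number of spheres through $x$. On $\mathcal H=\bigoplus_jL^2(\partial\Omega_j)$ define
$$(Bu)_j(x)=\frac1{m(x)}\sum_{k:\,x\in\Omega_k}\mathrm P_k[u_k](x),$$
where $\mathrm P_k$ is the Poisson integral in $\Omega_k$, and the value is $0$ if $m(x)=0$. The Dirichlet problem on the union becomes $u=Bu+g$.

Let $P_L$ be the orthogonal projection onto the space $\mathcal H_L$ of spherical harmonics of degree at most $L$ on each sphere. The ddCOSMO method [4], with exact integration, is $u_L=P_L(Bu_L+g)$. Its iteration matrix is $B_L=P_LB|_{\mathcal H_L}$. We seek $\kappa<1$ and $M$, independent of $L$ and $g$, such that
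$$\|B_L^n\|\le M\kappa^n\quad(n\ge0),\qquad\|u-u_L\|\le M\|u-P_Lu\|.\tag{$*$}$$
Call a point $x$ *good* if $\nu(x)\le m(x)+2$.

**Theorem 2.**

*(a) For two crossing balls, $(*)$ holds for every $L$, with $\kappa=\operatorname{nr}(B)$ and $M=1+\sqrt\lambda/(1-\kappa)$.*

*(b) If every point is good, then $I-B$ is coercive up to a compact operator, $\operatorname{sr}(B)<1$, and $(*)$ holds for all large $L$.*

*(c) Let $d=3$. If every point is good or lies on exactly three spheres with independent normals, then $\operatorname{sr}(B)<1$.*

*(d) For some three balls as in (c), $I-B$ is not coercive up to a compact operator.*

Part (b) covers every generic union of discs. It also covers generic unions in $\mathbb R^3$ whose triple points all lie inside the union. Part (c) gives $L^2$ well-posedness and geometric convergence of the exact iteration for every generic union in $\mathbb R^3$. I do not prove $(*)$ when triple points lie on the boundary of the union. Part (d) shows that $L^2$ coercivity cannot settle that case.

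## 2. Hyperbolic coordinates

We rotate the bipolar coordinates of [1] about their axis. Normalise so that the two spheres meet in $\Sigma=\{|x|=1,\ x_d=0\}$. Let
$$\mathbb H=\{p=(X,\xi):\ \xi\in\mathbb R^{d-1},\ X=\sqrt{1+|\xi|^2}\}$$
be hyperbolic space, with volume $dp$, Laplacian $\Delta$ and origin $o=(1,0)$. The distance $r$ between $p$ and $p'$ satisfies $\cosh r=XX'-\xi\cdot\xi'$. For $d=2$, $\mathbb H$ is a line. Put
$$\rho=\frac{d-2}2,\qquad w_\sigma=X-\cos\sigma,\qquad\Psi(p,\sigma)=\frac{(\xi,\sin\sigma)}{w_\sigma}\quad(0<\sigma<2\pi).$$
Expanding the square gives
$$|\Psi(p,\sigma)-\Psi(p',\sigma')|^2=\frac{2\cosh r-2\cos(\sigma-\sigma')}{w_\sigma(p)\,w_{\sigma'}(p')}.\tag{1}$$
So the Euclidean metric is $w_\sigma^{-2}(g_{\mathbb H}+d\sigma^2)$.

We represent a Euclidean function $u$ by $v$, where $u\circ\Psi=w_\sigma^\rho v$. On the cap with parameter $\sigma$,
$$\int|u|^2\,dS=\int_{\mathbb H}|v|^2\,\frac{dp}{w_\sigma}.$$
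By covariance of the conformal Laplacian, $\Delta_{\mathbb R^d}u$ is a positive multiple of $(\partial_\sigma^2+\Delta+\rho^2)v$.

For $0<\sigma<\pi$, the slab $\mathbb H\times(\sigma,\sigma+\pi)$ maps onto the ball with centre $x_0=\cot\sigma\,e_d$ and radius $R=1/\sin\sigma$. At $x=\Psi(p,\sigma+t)$,
$$\eta(x):=\frac{R^2-|x-x_0|^2}{R}=\frac{2\sin t}{w_{\sigma+t}(p)}.\tag{2}$$
The Poisson kernel is $\eta(x)/(\omega_d|x-x'|^d)$, where $\omega_d=|S^{d-1}|$. By (1) and (2), the Poisson formula becomes
$$v_{\sigma+t}=K_tv_\sigma+K_{\pi-t}v_{\sigma+\pi},\qquad K_t(p,p')=\frac{2\sin t}{\omega_d(2\cosh r-2\cos t)^{d/2}}.$$

Our two balls have $\sigma=\beta_1$ and $\sigma=\beta_1+\theta$. Hence
$$E_j=K_\theta,\qquad I_j=K_{\pi-\theta}.$$
To describe the weights, put
$$C=\sqrt{(X+1)/2}\ge1,\qquad W_k=C^2-1+k^2\quad(k>0).$$
Then $w=2W_{\cos(\beta_j/2)}$ on $\Gamma_j$, and $w=2W_{\sin(\beta_j/2)}$ on $\partial\Omega_j\setminus\Gamma_j$. All four $L^2$ spaces equal $\mathcal X=L^2(dp/X)$, with equivalent norms.

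**Eigenfunctions.** For a unit vector $e\in\mathbb R^{d-1}$, the function $Y=(X-\xi\cdot e)^{-1}$ is the height in a half-space model $(a,Y)\in\mathbb R^{d-2}\times(0,\infty)$ of $\mathbb H$. In this model
$$2\cosh r=\frac{|a-a'|^2+Y^2+Y'^2}{YY'},\qquad dp=Y^{1-d}\,da\,dY.$$
Integrate out $a'$ using $\int_{\mathbb R^{d-2}}2\omega_d^{-1}(|a|^2+b^2)^{-d/2}da=1/(\pi b^2)$. For $|\operatorname{Re}z|<1$ this gives $K_tY^{\rho+z}=\mu_t(z)Y^{\rho+z}$, where
$$\mu_t(z)=\int_{\mathbb R}\frac{\sin t\;e^{z\tau}\,d\tau}{2\pi(\cosh\tau-\cos t)}=\frac{\sin((\pi-t)z)}{\sin\pi z}.\tag{3}$$
The average of $Y^{\rho+z}$ over $e$ is the spherical function $\varphi_z$. Therefore $K_t\varphi_z=\mu_t(z)\varphi_z$.

We use two standard facts [10]. First, $\varphi_z$ is the unique smooth radial solution of $(\Delta+\rho^2)\varphi=z^2\varphi$ with $\varphi(o)=1$. Second, $|\varphi_z|\lesssim(1+\log X)X^{|\operatorname{Re}z|-\rho}$. The radial volume element is comparable to $X^{d-3}dX$ at infinity, so $\varphi_z\in\mathcal X$ for $|\operatorname{Re}z|<\frac12$.

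On radial functions,
$$4\Delta=(C^2-1)\partial_C^2+\Big((2d-3)C-\frac{d-2}{C}\Big)\partial_C.\tag{4}$$
It follows that
$$\phi:=\varphi_{1/2}=C^{3-d},\qquad K_t\phi=\cos(t/2)\,\phi,\qquad\phi\notin\mathcal X.\tag{5}$$

## 3. Proof of Theorem 1(iii) and (iv)

We apply Schur's test with $\phi$. Schur's test was used for a diameter of the disc in [8]. The main new ingredient is the following explicit supersolution. Put $\epsilon=(2-d/2)_+\in[0,1]$.

**Lemma 3.** *For $k>0$, $0<t<\pi$ and $y=\sin(t/2)$,*
$$K_t\Big(\frac{\phi}{W_k}\Big)\le\cos(t/2)\,\phi\,U,\qquad U=\frac{\big(1+y/(kC)\big)^\epsilon}{W_k+y^2+2kyC}.$$

*Proof.* Let $V=\cos(t/2)\,\phi\,U$. By (4),
$$4(\partial_t^2+\Delta+\rho^2)V=\cos(t/2)\,\phi\,\Big(\mathcal LU+\frac{d-4}{C}U_C\Big),$$
where
$$\mathcal L=(C^2-1)\partial_C^2+3C\partial_C+(1-y^2)\partial_y^2-3y\partial_y.$$
Put $[f,g]=(C^2-1)f_Cg_C+(1-y^2)f_yg_y$, $Z=W_k+y^2+2kyC$ and $q=y/(kC)$. Differentiation gives
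$$\mathcal LZ=8(C^2-y^2),\qquad[Z,Z]=4(C^2-y^2)Z,$$
$$\mathcal Lq=-4q-\frac{2q}{C^2},\qquad[q,Z]=-2qZ+\frac{(1+q)Z_C}{C}.$$
Hence
$$\mathcal L\frac1Z=0,\qquad\mathcal L\frac qZ=\frac2C\,\partial_C\frac{1+q}{Z}.$$

If $d\ge4$, then $U=1/Z$ decreases in $C$, so $\mathcal LU+(d-4)U_C/C\le0$.

If $d\le3$, then $d-4=-2\epsilon$. Since $(1+q)^\epsilon$ is concave in $q$ and $[q,q]\ge0$,
$$\mathcal LU\le\epsilon(1+q)^{\epsilon-1}\mathcal L\frac qZ=\frac{2\epsilon U}{C}\,\partial_C\log\frac{1+q}{Z}.$$
Therefore
$$\mathcal LU-\frac{2\epsilon}{C}U_C\le\frac{2\epsilon(1-\epsilon)U}{C}\,\partial_C\log(1+q)\le0.$$

In both cases $V$ represents a nonnegative superharmonic function in a ball, continuous up to the boundary off $\Sigma$. Such a function dominates the Poisson integral of its boundary values, by Fatou's lemma applied to smaller concentric spheres. Since $V=\phi/W_k$ at $t=0$, the lemma follows. ∎

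**Lemma 4.** *If $0<a\le1$ and $a^2\le k^2+y^2$, then $K_t:L^2(dp/W_a)\to L^2(dp/W_k)$ satisfies*
$$\|K_t\|^2\le\cos^2(t/2)\Big(1+\frac yk(\epsilon-2k^2)_+\Big).$$

*Proof.* By Cauchy–Schwarz and (5), $|K_tv|^2\le\cos(t/2)\,\phi\,K_t(|v|^2/\phi)$. The symmetry of $K_t$ and Lemma 3 give
$$\int\frac{|K_tv|^2}{W_k}\,dp\le\cos^2(t/2)\int|v|^2U\,dp.$$
The hypotheses give $Z\ge W_a+2kyC\ge W_a(1+2ky/C)$. Thus
$$W_aU\le\frac{1+\epsilon y/(kC)}{1+2ky/C}\le1+\frac yk(\epsilon-2k^2)_+.\qquad∎$$

**Upper bounds.** Take $k=\cos(\beta_j/2)$. Then $k\ge s$ and $(\epsilon-2k^2)_+=\delta_j$.

- For $E_j$ we have $y=s$ and $a=\sin(\beta_i/2)<k$.
- For $I_j$ we have $y=c\ge\sin(\beta_j/2)$, so $k^2+y^2\ge1$.

Lemma 4 now gives the upper bounds in (iii). If $\delta_j=0$, it follows that $\|\gamma_j\|^2\le\|I_j\|^2+\|E_j\|^2\le1$.

Splitting each $u_j$ into its interior and exterior parts gives $\operatorname{nr}(B)\le\frac12\|\mathsf M\|$, where
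$$\mathsf M=\begin{pmatrix}\|I_1\|+\|I_2\|&\|E_1\|\\ \|E_2\|&0\end{pmatrix}.$$
The matrix $\mathsf M_0=\begin{pmatrix}2s&c\\c&0\end{pmatrix}$ has eigenvalues $s\pm1$. At most two entries of $\mathsf M$ exceed those of $\mathsf M_0$, each by at most $\delta/2$. Hence $\|\mathsf M\|\le1+s+\delta/\sqrt2$.

If $\delta>0$, then $\delta<\cos\theta=1-2s^2$, so $s+\delta/\sqrt2\le5\sqrt2/8<1$. This proves the upper bounds in (iv).

**Lower bounds.** Let $b\uparrow\frac12$. The functions $\varphi_b$ converge locally uniformly to $\phi$, so their $\mathcal X$-norms tend to infinity. Since $w_\sigma/X\to1$ at infinity, their norms on the four caps are asymptotically equal. Also $\mu_\theta(b)\to c$ and $\mu_{\pi-\theta}(b)\to s$.

Testing on $\varphi_b$ gives $\|I_j\|\ge s$ and $\|E_j\|\ge c$. Testing on interior and exterior data $(s\varphi_b,c\varphi_b)$ gives $\|\gamma_j\|\ge1$. Finally take $u_1=u_2=(a_1\varphi_b,a_2\varphi_b)$, with $(a_1,a_2)$ a top eigenvector of $\mathsf M_0$. This gives $\operatorname{nr}(B)\ge(1+s)/2$. ∎

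## 4. Proof of Theorem 1(ii)

Put $Q=K_{\pi-\theta}$ and $\mu=\mu_{\pi-\theta}$. The operator $\gamma_i\gamma_j$ is block triangular, with diagonal blocks $Q^2$ and $0$. So it suffices to show that the spectrum of $Q$ on $\mathcal X$ is the compact set
$$\Lambda=\{0\}\cup\{\mu(z):|\operatorname{Re}z|\le\tfrac12\}.$$
The eigenfunctions $\varphi_z$ show that the spectrum contains $\Lambda$, and they give the stated eigenvalues.

For the converse we use the finite propagation method of [11]. Let $D=(-\Delta-\rho^2)^{1/2}$. A radial kernel acts on $L^2(\mathbb H)$ through its spherical transform [10], so $Q=\mu(iD)$ there.

Let $\zeta\notin\Lambda$. For some $b>\frac12$, the even function $F=\mu/(\zeta-\mu)$ is holomorphic and exponentially decaying in the strip $|\operatorname{Re}z|\le b$. Shifting the contour in its Fourier transform gives
$$F(iD)=\int_0^\infty f(t)\cos(tD)\,dt,\qquad|f(t)|\lesssim e^{-bt}.$$
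The wave operator $\cos(tD)$ has norm at most 1 and propagation speed 1. For the shells $A_l=\{l\le\operatorname{dist}(p,o)<l+1\}$ we therefore have
$$\|1_{A_l}F(iD)1_{A_n}\|_{L^2\to L^2}\lesssim e^{-b|l-n|}.$$
Since $X\asymp e^l$ on $A_l$ and $b>\frac12$, Young's inequality shows that $F(iD)$ is bounded on $\mathcal X$. The operator $\zeta^{-1}(I+F(iD))$ inverts $\zeta-Q$ on the dense subspace $L^2(\mathbb H)$, and hence on $\mathcal X$.

Finally, the integral in (3) gives $|\mu(z)|\le\mu(\frac12)=s$ for $|\operatorname{Re}z|\le\frac12$. ∎

## 5. Proof of Theorem 1(i) and (v)

Take $j=2$. For the upper bound only the case $\delta_2>0$ remains. Then $d\le3$ and
$$\theta<\sigma:=\pi-\beta_2=\beta_1+\theta<\pi/2.$$
Write $w=w_\sigma$.

On the unit sphere, the product of the Poisson kernels at $x$ and $x'$ has integral
$$\frac{1-|x|^2|x'|^2}{\omega_d(1-2x\cdot x'+|x|^2|x'|^2)^{d/2}},$$
by the expansion in zonal harmonics [12]. For radius $R$ this becomes
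$$\frac{\eta+\eta'-\eta\eta'/R}{\omega_d(|x-x'|^2+\eta\eta')^{d/2}}.$$
For real $g$ on $\Gamma_2$ and $h=g/w$, formulas (1) and (2) now give
$$\|\gamma_2^*g\|^2=\iint\frac{K_{2\theta}(p,p')}{2\cos\theta}\,\big(w+w'-2\sin\theta\sin(\sigma-\theta)\big)\,hh'\,dp\,dp'.\tag{6}$$
Primes denote evaluation at the second variable.

### 5.1 Dimension three

Here $\phi=1$. Put $\Pi=K_{2\theta}/\cos\theta$, so that $\Pi1=1$. The self-adjoint operator $T=\gamma_2\gamma_2^*$ has a positive kernel. By (6), $2Tg\le\Pi g+w\,\Pi(g/w)$ for $g\ge0$.

Let $k_0=\cos(\beta_2/2)$ and $k^2=\frac52k_0^2$. Take
$$g=\frac{W_{k_0}}{W_k}=1-\frac{3k_0^2}{2W_k}.$$
Since $\sin\theta\le2k_0$, Lemma 3 gives $\Pi(1/W_k)\le A/W_k$, where $A=(1+\sqrt{8/5})^{1/2}\in(1.5,\,1.505)$. Also
$$2Tg\le1+\big(W_{k_0}-\tfrac32k_0^2\big)\Pi(1/W_k).$$
With $z=3k_0^2/(2W_{k_0})\in(0,\frac32]$, we obtain
$$2Tg/g\le1+z+A(1-z)_+\le1+A.$$
Schur's test gives $\|\gamma_2\|^2<1.2525<\lambda$.

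### 5.2 Dimension two

Here $X=\cosh\tau$ with $\tau\in\mathbb R$. It suffices to consider real $g\in C_c^\infty(\mathbb R)$. Put
$$a(\tau)=\sin\frac{\sigma-i\tau}{2},\qquad G=\sqrt2\,\bar a\,h,\qquad\ell=\int h\,d\tau.$$
Since $2|a|^2=w$, we have $\|G\|_{L^2(\mathbb R)}=\|g\|$. Let $\hat G(x)=(2\pi)^{-1/2}\int Ge^{-ix\tau}d\tau$. Write $v=e^{-2\pi x}$ and define
$$J(t)=\int_{\mathbb R}\frac{2v^{t/\pi}}{1+v}\,|\hat G(x)|^2\,dx\qquad(0\le t\le\sigma).$$
For $0<t<\pi$, Euler's beta integral gives
$$\int_{\mathbb R}\frac{v^{t/\pi}e^{ix\tau}}{1+v}\,dx=\frac1{2\sin(t-i\tau/2)},\qquad\int_{\mathbb R}\frac{v^{t/\pi}e^{ix\tau}}{(1+v)^2}\,dx=\frac{1-t/\pi+i\tau/(2\pi)}{2\sin(t-i\tau/2)}.\tag{7}$$

**Step 1: reduction to $J(\sigma)$.** By (7), for $t>0$ and with $r=\tau-\tau'$,
$$J(t)=\frac1{2\pi}\iint hh'\operatorname{Re}\frac{2a\bar a'}{\sin(t-ir/2)}\,d\tau\,d\tau'.$$
From $2a\bar a'=\cosh\frac{\tau+\tau'}2-\cos(\sigma-ir/2)$ we find
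$$\operatorname{Re}\frac{2a\bar a'}{\sin(t-ir/2)}=\frac{\sin t\,\big(w+w'-2\sin t\sin(\sigma-t)\big)}{\cosh r-\cos2t}+\sin(\sigma-t).$$
First set $t=\theta$ and compare with (6). Then let $t\downarrow0$, so that $K_{2t}$ is an approximate identity. This gives
$$J(\theta)=\|\gamma_2^*g\|^2+\frac{\sin(\sigma-\theta)}{2\pi}\ell^2,\qquad J(0)=\|g\|^2+\frac{\sin\sigma}{2\pi}\ell^2.\tag{8}$$
The function $J(t)-\sin(\sigma-t)\ell^2/(2\pi)$ is convex on $[0,\sigma]$. Hence
$$\|\gamma_2^*g\|^2\le\Big(1-\frac\theta\sigma\Big)\|g\|^2+\frac\theta\sigma J(\sigma).$$
It remains to prove $J(\sigma)\le\lambda\|g\|^2$.

**Step 2: Cauchy–Schwarz.** Put $\alpha=\sigma/\pi<\frac12$ and $b=\alpha/(1-\alpha)<1$. Define
$$S(v)=\lambda(1-\alpha+\alpha v)-v^\alpha.$$
Since $v^\alpha\le1-\alpha+\alpha v$ and $\lambda>\frac54$, we have $S\ge\lambda(1-\alpha)/5$. By the second identity in (8),
$$\mathcal E:=\int\frac{2S}{1+v}|\hat G|^2dx=\lambda\|g\|^2-J(\sigma)+\lambda(1-2\alpha)\frac{\sin\sigma}{2\pi}\ell^2.\tag{9}$$
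The second formula in (7), at $t=\sigma/2$, gives
$$\Big(1-\frac\alpha2\Big)\ell=2\sqrt\pi\,\operatorname{Re}\int\frac{v^{\alpha/2}}{(1+v)^2}\,\hat G\,dx.$$
By Cauchy–Schwarz and $(1-\alpha/2)^2\ge1-\alpha$,
$$(1-\alpha)\ell^2\le\mathcal E\int_0^\infty\frac{v^{\alpha-1}\,dv}{(1+v)^3S}.$$
We have $\sin\sigma\le\pi\alpha$ and $(1-2\alpha)/(1-\alpha)=1-b$. So the last term of (9) is at most $\mathcal E$, as required, provided that
$$(1-b)\int_0^\infty\frac{\alpha v^{\alpha-1}\,dv}{(1+v)^3S}\le\frac2\lambda.\tag{10}$$

**Step 3: proof of (10).** Let $\tilde S=\lambda(v+\frac13)^\alpha-v^\alpha$. The substitution $F=(v/(v+\frac13))^\alpha$ gives
$$\int_0^\infty\frac{\alpha v^{\alpha-1}\,dv}{(1+3v)\tilde S}=\int_0^1\frac{dF}{\lambda-F}=\frac2\lambda.$$
It therefore suffices to show
$$(1-b)\,\frac{1+3v}{(1+v)^3}\,\frac{\tilde S}{S}\le1.\tag{11}$$
Put $\psi(v)=(v+\frac13)^\alpha-1+\alpha-\alpha v$. Then $\tilde S-S=\lambda\psi$, so $\tilde S/S\le1+5\psi_+/(1-\alpha)$. The factor $(1+3v)/(1+v)^3$ decreases from 1.

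Suppose $v\ge\frac15$. Concavity gives $\psi\le\alpha/3$. The left side of (11) is then at most
$$\tfrac{25}{27}(1-b)\big(1+\tfrac53b\big)\le\tfrac{25}{27}\cdot\tfrac{16}{15}<1.$$

Suppose $v\le\frac15$. On this interval $\psi$ is increasing. Since $\frac8{15}<e^{-3/5}$,
$$\psi\le e^{-3\alpha/5}-1+\tfrac45\alpha\le\tfrac15\alpha+\tfrac9{50}\alpha^2\le\tfrac15\alpha(1+b).$$
The left side of (11) is then at most $(1-b)(1+b+b^2)\le1$.

This completes the upper bounds in (i).

### 5.3 Sharpness

Let $\beta_1=\theta^2$ and $\theta\to0$. By duality,
$$\|E_2\|^2=\sup_h\frac{\int w_{\beta_1}|K_\theta h|^2\,dp}{\int w_{\beta_1+\theta}|h|^2\,dp}.$$
Take $h=f(\xi/\theta)$ with $f\in C_c(\mathbb R^{d-1})$, and put $\xi=\theta x$. After multiplication by $2/\theta^2$, the two weights tend to $|x|^2$ and $|x|^2+1$. The function $K_\theta h$ tends pointwise to the half-space Poisson integral of $f$ at height 1, whose Fourier multiplier is $e^{-|\zeta|}$. Fatou's lemma, Plancherel's theorem and density give
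$$\liminf_{\theta\to0}\|E_2\|^2\ge\Lambda_d:=\sup_{H\in H^1(\mathbb R^{d-1})}\frac{\int|\nabla(e^{-|\zeta|}H)|^2\,d\zeta}{\int(|\nabla H|^2+|H|^2)\,d\zeta}.$$
Take $H=e^ru(r)$ with $r=|\zeta|$. In the rest of this subsection primes denote derivatives.

For $d=2$, integration by parts turns the quotient into
$$\frac{\int_0^\infty u'^2\,dr}{\int_0^\infty e^{2r}u'^2\,dr-u(0)^2}.$$
Choose $u(r)=\int_r^\infty(\lambda e^{2t}-1)^{-1}dt$. Then $u(0)=\frac12\log\frac\lambda{\lambda-1}=1/\lambda$, so
$$\int_0^\infty(\lambda e^{2r}-1)u'^2\,dr=u(0)=\lambda u(0)^2.$$
The quotient therefore equals $\lambda$. This completes (i).

For $d=3$ and $u\in C_c^\infty(0,\infty)$, the denominator minus the numerator is
$$2\pi\int_0^\infty\big(r(e^{2r}-1)u'^2-e^{2r}u^2\big)\,dr.$$
Replacing $u$ by $u(r/t)$ and letting $t\to0$, this becomes $2\pi t\big[\int(2r^2u'^2-u^2)\,dr+o(1)\big]$. By the sharpness of Hardy's inequality, $\inf\int r^2u'^2/\int u^2=\frac14<\frac12$. So the expression can be negative, and $\Lambda_3>1$.

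Since $\operatorname{nr}(B)\ge\|B\|/2\ge\|E_2\|/2$ and $s\to0$, part (v) follows. ∎

## 6. Proof of Theorem 2

Subtracting the continuous and discrete equations gives
$$(I-B_L)(u_L-P_Lu)=-P_LB(u-P_Lu).\tag{12}$$

### Part (a)

We have $\operatorname{nr}(B_L)\le\kappa<1$. Thus $I-B$ and $I-B_L$ are invertible, and $\|(I-B_L)^{-1}\|\le1/(1-\kappa)$. Berger's inequality $\operatorname{nr}(T^n)\le\operatorname{nr}(T)^n$ gives $\|B_L^n\|\le2\kappa^n$. The error bound follows from (12) and $\|B\|\le\sqrt\lambda$.

### Part (b)

**Localisation.** Each block of $B$ is dominated by a two-ball map or has a bounded kernel, so $B$ is bounded. Its kernel is $O(|x-x'|^{1-d})$. For smooth $\chi$, the commutator $B\chi-\chi B$ has kernel $O(|x-x'|^{2-d})$. This is weakly singular on the spheres, so the commutator is compact.

Let $q_0<1$ be the largest of the two-ball numerical radii over crossing pairs, or $0$ if there are none. Given a good point $x$ on a sphere, choose a neighbourhood $U$ that meets only the spheres through $x$ and lies in every ball containing $x$. Within $U$, the weight coupling two of these spheres is at most $1/(m(x)+1)$. All kernels are nonnegative. Summing the two-ball bound over pairs therefore gives, for $u$ supported in $U$,
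$$|\langle Bu,u\rangle|\le\frac{\nu(x)-1}{m(x)+1}\,q_0\|u\|^2\le q_0\|u\|^2.\tag{13}$$
Cover the spheres by finitely many such sets $U_a$. Choose smooth real $\chi_a$ supported in $U_a$, with $\sum\chi_a^2=1$ on the spheres. Then $B_0=\sum\chi_aB\chi_a$ satisfies $\operatorname{nr}(B_0)\le q_0$, and $B-B_0$ is compact. This proves the coercivity statement.

**Lemma 5.** *If the essential spectral radius of $B$ is less than 1, then $\operatorname{sr}(B)<1$.*

*Proof.* For $|z|\ge1$, the operator $z-B$ is Fredholm of index zero. If it is not invertible, then $B^*\psi=\bar z\psi$ for some $\psi\ne0$. The function $f=|\psi|$ satisfies $f\le B^*f$, while
$$\int B^*f=\int f\,B1=\int_{\{m>0\}}f.$$
Hence $f=B^*f$, and $f=0$ almost everywhere on $\{m=0\}$.

Poisson kernels are strictly positive. So each component $f_j$ is either zero or positive almost everywhere. Let $\mathcal J\ne\emptyset$ be the set of indices of the positive components. For the same reason, if $j\in\mathcal J$ and $\Omega_k$ meets $\partial\Omega_j$, then $k\in\mathcal J$.

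Write $x_j$ and $R_j$ for the centres and radii. For a generic unit vector $e$, the quantity $x_j\cdot e+R_j$ has a unique maximiser $j\in\mathcal J$. Points of $\partial\Omega_j$ near $x_j+R_je$ lie in no ball indexed by $\mathcal J$, and hence in no ball at all. So $f_j$ vanishes on a set of positive measure, a contradiction. ∎

Thus $\operatorname{sr}(B)<1$.

**Discrete stability.** We use the classical compactness argument for Galerkin methods. Fix $\kappa$ with $\max(q_0,\operatorname{sr}B)<\kappa<1$. We claim that $(z-B_L)^{-1}$ exists and is uniformly bounded for $|z|\ge\kappa$ and large $L$.

Otherwise there are $L_n\to\infty$, $|z_n|\ge\kappa$ and unit vectors $u_n\in\mathcal H_{L_n}$ with $(z_n-B_{L_n})u_n\to0$. The $z_n$ are bounded, so we may assume $z_n\to z$ and $u_n\rightharpoonup u$. Then $(z-B)u=0$, so $u=0$. By compactness $(B-B_0)u_n\to0$. Hence
$$|z|=\lim|\langle B_0u_n,u_n\rangle|\le q_0,$$
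a contradiction.

Cauchy's formula on $|z|=\kappa$ now gives the power bound in $(*)$, and (12) gives the error bound.

### Part (c)

We first show that each point $x$ on the spheres has a neighbourhood $U$ with $\operatorname{sr}(1_UB1_U)<1$. For good points this follows from (13). Otherwise $\nu(x)=3$ and $m(x)=0$. Let $n_1,n_2,n_3$ be the inner unit normals at $x$. Let $B_x$ be the Schwarz operator of the three half-spaces $\{y:n_j\cdot y>0\}$.

For $\zeta\in S^2$, the function $r^{-1}F(\zeta)$ is harmonic exactly when $F$ is harmonic on the sphere. So $B_x(r^{-1}F)=r^{-1}\mathsf bF$, where $\mathsf b$ is the Schwarz operator of three hemispheres. Project stereographically from a point outside their closures. We obtain three discs with crossing boundaries and no triple point, and the $L^2$ norms are equivalent. Part (b) with $d=2$ gives $\operatorname{sr}(\mathsf b)<1$.

The kernel of $B_x$ is nonnegative and homogeneous of degree $-2$. For $F(\zeta)=\|f(r\zeta)\|_{L^2(r\,dr)}$, Minkowski's inequality therefore gives
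$$\|(B_xf)(r\zeta)\|_{L^2(r\,dr)}\le(\mathsf bF)(\zeta).$$
Hence $\|B_x^n\|\le\|\mathsf b^n\|$, and $\operatorname{sr}(B_x)<1$.

Define $\Phi$ near $x$ by
$$n_j\cdot\Phi(y)=\frac{R_j^2-|y-x_j|^2}{2R_j},\qquad j=1,2,3.$$
It has derivative $I$ at $x$ and locally maps the balls to the half-spaces. The Poisson kernel of $\Omega_j$ is $n_j\cdot\Phi(y)/(2\pi|y-y'|^3)$. So, given $t>0$, for small $U$ the kernel of $1_UB1_U$ transported by $\Phi$ is at most $1+t$ times that of $B_x$. For small $t$ this gives $\operatorname{sr}(1_UB1_U)<1$.

Choose $U_a$ and $\chi_a$ as before. Since the commutators are compact,
$$B^n\equiv\sum_a(1_{U_a}B1_{U_a})^n\chi_a^2$$
modulo compact operators. So the essential spectral radius is less than 1, and Lemma 5 applies.

### Part (d)

Start with three half-spaces whose boundaries contain the $x_3$-axis and whose normals make angles $2\pi/3$. Let $r$ be the distance to the axis. The Poisson extension of $r^{-1/2}$ to a half-space is $\sqrt2\,r^{-1/2}\cos(\vartheta/2)$, where $\vartheta$ is the angle from the normal. Each boundary half-plane lies in exactly one other half-space, at $|\vartheta|=\pi/6$. So the Schwarz operator multiplies $r^{-1/2}$ by $\sqrt2\cos(\pi/12)>1.36$.

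Let $f$ be $r^{-1/2}$ cut off to $1/R<r<R$ and $|x_3|<R'$. The kernel is nonnegative and translation invariant in $x_3$. After $x_3$ is integrated out, it acts on $r^{1/2}f$ by convolution in $\log r$. By monotone convergence, $\langle Bf,f\rangle/\|f\|^2\to\sqrt2\cos(\pi/12)$ as first $R'\to\infty$ and then $R\to\infty$. Fix $f$ for which this quotient exceeds $1.3$.

Tilt one plane slightly about the origin, carrying $f$ with it, so that the unit normals $n_j$ become independent. By Fatou's lemma the quotient still exceeds $1.3$.

The unit balls centred at the $n_j$ satisfy the hypothesis of (c). Transfer $f(\cdot/t)$ from their tangent planes at the origin to the spheres by orthogonal projection, and normalise. We obtain unit vectors $f_t\rightharpoonup0$ as $t\to0$. After rescaling, Fatou's lemma gives $\liminf\langle Bf_t,f_t\rangle>1.3$. Hence no compact perturbation of $I-B$ is coercive. ∎

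## References

1. T. Carvalho Corso, M. Hassan, A. Jha, B. Stamm, *Trace estimates for harmonic functions along circular arcs with applications to domain decomposition on overlapping disks*, arXiv:2401.16344.
2. A. Reusken, *Analysis of a Schwarz-Fourier domain decomposition method*, arXiv:2511.01616.
3. N. Ghosh, *Analysis of an inexact Schwarz domain decomposition method in 3D*, arXiv:2610.13793.
4. E. Cancès, Y. Maday, B. Stamm, *Domain decomposition for implicit solvation models*, J. Chem. Phys. 139 (2013), 054111.
5. G. Ciaramella, M. J. Gander, *Analysis of the parallel Schwarz method for growing chains of fixed-sized subdomains: Part III*, Electron. Trans. Numer. Anal. 49 (2018), 210–243.
6. G. Ciaramella, M. Hassan, B. Stamm, *On the scalability of the Schwarz method*, SMAI J. Comput. Math. 6 (2020), 33–68.
7. A. Reusken, B. Stamm, *Analysis of the Schwarz domain decomposition method for the conductor-like screening continuum model*, arXiv:2006.01935.
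8. P. Melentijević, V. Božin, *Sharp Riesz–Fejér inequality for harmonic Hardy spaces*, arXiv:1911.06429.
9. S. Das, *Gabriel's problem for harmonic Hardy spaces*, arXiv:2408.06623.
10. S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.
11. J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982), 15–53.
12. S. Axler, P. Bourdon, W. Ramey, *Harmonic Function Theory*, 2nd ed., Springer, 2001.
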